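# Top Production at High Energy and Anomalous Top–Gluon Couplings to All Orders in $\alpha_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a chromomagnetic and a chromoelectric dipole moment of the top quark, $\mu$ and $d$, affect $t\bar t$ production at large parton energy. We calculate the cross section for the fusion of two off-shell gluons in closed form, exactly in both moments. On shell it reduces to the result of Haberl, Nachtmann and Wilch. Off shell it determines, through high-energy factorization, the leading logarithms at every order in $\alpha_s$. In the total cross section these logarithms depend on the moments only through $\mu+\frac12(\mu^2-d^2)$ and through terms divisible by $\mu^2+d^2$. We express the coefficient of the first combination in Gamma functions. This fixes the high-energy limit of the interference with QCD at NNLO, N$^3$LO and beyond, in all parton channels. For the term proportional to $\mu^2+d^2$ we sum the leading double logarithms.

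## 1 Introduction

Top pair production is one of the most sensitive probes of the top–gluon vertex. The limits on anomalous dipole moments extracted from it depend appreciably on higher-order QCD corrections [1]. It is therefore useful to have exact information on the dipole terms at orders where no complete calculation exists.

At leading order (LO) the situation is settled. Following work on the magnetic moment alone [2], Haberl, Nachtmann and Wilch [3] obtained the parton cross sections exactly in both moments. Spin density matrices are given in [4], and a recursion for tree amplitudes with more gluons in [5]. The next-to-leading order (NLO) corrections for the chromomagnetic operator were computed numerically in [6]. The most accurate predictions known to us add soft-gluon terms of the next order (NNLO) to this result [1,7]. These terms describe the region near partonic threshold.

At large parton energy $\hat s$, the corrections are instead dominated by terms $\alpha_s^3(\alpha_s\ln\hat s/m^2)^n$, where $m$ is the top mass. In the Standard Model (SM) they were summed in [8–10], and for distributions in [11]. They have been combined with threshold terms to approximate unknown orders [12]. We know of no corresponding result with dipole moments.

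Here we supply this result. We continue the gluon fusion cross section of [3] off shell, keeping all powers of both moments. We then insert it into the factorization formula, which we take from the literature. The calculation is kept short by the second-order form of the Dirac equation [13], which was applied to anomalous moments in [5].

## 2 The model

We use the interaction of [3],

$$
{\cal L}=-g_s\,\bar t\gamma^\alpha G_\alpha t-\frac{g_s}{2m}\,\bar t\,\sigma^{\alpha\beta}c\,G_{\alpha\beta}\,t ,\qquad c=\mu+id\gamma_5 , \tag{1}
$$

with $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$. Our $\mu$ and $d$ are the dimensionless moments $\hat\mu'_t$ and $\hat d'_t$ of that paper. We set $m=1$ unless it is displayed, and abbreviate

$$
\xi=\mu+id,\qquad \rho=\mu^2+d^2,\qquad \lambda=1+\xi,\qquad \eta=1+2\mu . \tag{2}
$$

The incoming gluons have momenta $k_i=n_i+k_{i\perp}$. The $n_i$ are lightlike, $n_1$ points along the positive $z$ axis, and $2n_1\cdot n_2=\nu$. The virtualities are $Q_i={\bf k}_i^2$, where boldface denotes transverse vectors. The top has momentum $p=xn_1+yn_2+p_\perp$ and the antitop $p'=K-p$, with $K=k_1+k_2$. We write $\bar x=1-x$, $\bar y=1-y$, $q=p-k_1$, $q'=p-k_2$ and

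$$
s=K^2=\nu-{\bf K}^2,\qquad T=1-q^2,\qquad U=1-q'^2,\qquad \omega=\sqrt{Q_1Q_2}\,e^{i(\phi_2-\phi_1)} , \tag{3}
$$

where $\phi_i$ is the azimuth of ${\bf k}_i$. Note that $T+U=s+Q_1+Q_2$.

At high energy the top line moves in the field of two eikonal sources. At first order this field consists of gluons with polarizations $n_i$. At second order it is given by the Lipatov vertex

$$
C=(k_1-k_2)_\perp-\Big(1-\frac{2Q_1}{\nu}\Big)n_1+\Big(1-\frac{2Q_2}{\nu}\Big)n_2 ,
$$

as in the SM [8]. The amplitude is $g_s^2\,\bar u\,[T^aT^b(\Gamma_t+\Gamma_s)+T^bT^a(\Gamma_u-\Gamma_s)]\,v$, with

$$
\begin{aligned}
&\Gamma_t=-\frac{V_1(\not q+1)V_2}{T},\qquad \Gamma_u=-\frac{V_2(\not q'+1)V_1}{U},\qquad \Gamma_s=\frac{\nu}{2s}\not C+c\,\Sigma_s,\\
&V_i=\not n_i+c\,\Sigma_i,\qquad \Sigma_i=\not k_{i\perp}\not n_i,\qquad \Sigma_s=\frac{\nu}{4s}[\not K,\not C]-\frac12[\not n_1,\not n_2].
\end{aligned}\tag{4}
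$$

The last term of $\Sigma_s$ is the $t\bar tGG$ contact vertex.

To state the squared amplitude we need

$$
\tau=\frac{\nu\bar xy}{T},\quad \delta=x-y,\quad H=\frac1{\nu s}+\frac{\delta}{sT},\quad S=\tau-1+\frac{T+\nu\delta-\bar yQ_1-xQ_2}{s}. \tag{5}
$$

A prime on these quantities denotes the exchange $p\leftrightarrow p'$, that is $x\leftrightarrow\bar x$, $y\leftrightarrow\bar y$, $T\leftrightarrow U$. We put $S_A=S+S'=\tau+\tau'-1$. With flux factor $1/2\nu$ and polarizations $n_i/\sqrt{Q_i}$, the cross section averaged over colours and summed over top spins is

$$
d\sigma^*=\frac{4\pi^2\alpha_s^2\,\nu}{N_c^2-1}\,F\,d\Phi_2,\qquad F=\frac{N_c(W+W')-W_A/N_c}{Q_1Q_2}. \tag{6}
$$

Here $2\nu^2W$ and $2\nu^2W_A$ are the spin sums for $\Gamma_t+\Gamma_s$ and $\Gamma_t+\Gamma_u$. We show in Appendix A that

$$
\begin{aligned}
W={}&-S^2+\rho S\big[2{\rm Re}(\lambda\omega)+(y-\tau)Q_1+(\bar x-\tau)Q_2\big]-\frac{2\eta\,{\rm Re}(\xi\lambda\omega^2)}{sT}\\
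&+Q_1Q_2\Big\{\eta^2H+\rho\eta\Big[\frac{s-2}{sT}-\nu\delta H\Big]+\rho^2\tau(1-\tau)\Big\},
\end{aligned}\tag{7}
$$

$$
\begin{aligned}
W_A={}&-S_A^2\,[1+\rho(Q_1+Q_2)]+4\rho S_A{\rm Re}(\lambda\omega)
-\frac{4\eta\,{\rm Re}(\xi\lambda\omega^2)+[\rho\,TUS_A-2\eta\,{\rm Re}(\xi\omega)]^2}{TU}\\
&+Q_1Q_2\Big\{\frac{\eta^2[1-\rho(Q_1+Q_2)]+2\rho\eta\,[2+({\bf p}-{\bf p}')^2]}{TU}+\rho^2[1-(\tau-\tau')^2]\Big\}.
\end{aligned}\tag{8}
$$

These expressions are exact in $\mu$ and $d$. For $\xi=0$ they have the known SM form [8,9].

As a check we take ${\bf k}_i\to0$ and average over $\phi_1$ and $\phi_2$. With $z=1/s$ and $v=TU/s^2$ we find

$$
\begin{aligned}
\frac{s^2(W+W')}{Q_1Q_2}&\to(1-2v)B+\frac{4\rho\eta}{z}-\frac{2\rho\mu}{v}+\frac{2\rho^2v}{z^2},\\
\frac{s^2W_A}{Q_1Q_2}&\to B+\frac{8\rho\eta}{z}-\frac{2\rho(1+4\mu)}{v}+\rho^2\Big(\frac{2v}{z^2}+\frac4z-\frac4v\Big),
\end{aligned}\tag{9}
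$$

where $B=\frac2v[\frac12-v+2z(1-\frac zv)+2\mu(1+\mu)]$. For $N_c=3$, Eq. (6) then reproduces every term of $d\hat\sigma_{GG}/d\hat t$ in [3].

We now state the factorization formula [8,10,14]. Define the moments $\tilde\sigma_{ij}(N)=\int_0^1d\hat z\,\hat z^{N-1}m^2\hat\sigma_{ij}$, with $\hat z=m^2/\hat s$, and let $\bar\alpha=N_c\alpha_s/\pi$. In the $\overline{\rm MS}$ scheme at factorization scale $m$, the terms $\alpha_s^2(\bar\alpha/N)^n$ with $n\ge1$ are those of

$$
\begin{aligned}
\tilde\sigma_{GG}&={\cal R}^2h(\gamma,\gamma),\\
\tilde\sigma_{qG}&=r\,[{\cal R}^2h(\gamma,\gamma)-{\cal R}\,h(\gamma,0)],\\
\tilde\sigma_{qq}=\tilde\sigma_{q\bar q}&=r^2[{\cal R}^2h(\gamma,\gamma)-2{\cal R}\,h(\gamma,0)+h(0,0)] .
\end{aligned}\tag{10}
$$

Here $r=C_F/C_A=4/9$. The anomalous dimension $\gamma=\bar\alpha/N+O((\bar\alpha/N)^4)$ solves $2\psi(1)-\psi(\gamma)-\psi(1-\gamma)=N/\bar\alpha$. The universal factor ${\cal R}=1+\frac83\zeta(3)\gamma^3+\dots$ is given in Eq. (2.28) of [10].

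The process enters only through the impact factor $h$, a Mellin transform of $\int(d\nu/\nu)\,\sigma^*$. With ${\bf p}=\boldsymbol\kappa+x{\bf K}$ we have $d\nu\,d\Phi_2=dx\,d^2\kappa/(8\pi^2x\bar x)$, and therefore

$$
h(\gamma_1,\gamma_2)=\frac{\pi\alpha_s^2\,\langle F\rangle}{2(N_c^2-1)},\qquad
\langle X\rangle=\prod_{i=1,2}\gamma_i\!\int\!\frac{d^2k_i}{\pi}Q_i^{\gamma_i-1}\int_0^1\!dx\!\int\!\frac{d^2\kappa}{\pi x\bar x}\,X . \tag{11}
$$

Cuts and distributions that are invariant under longitudinal boosts are obtained by inserting the corresponding weight in $\langle F\rangle$ [11].

In Eq. (10) the dipole moments act only on the produced top line. A closed top loop with one dipole insertion costs a factor $\alpha_s$ without an energy logarithm, so it does not affect our result for the linear term. Loops with several insertions require counterterms from further operators. We omit them, and our statements on the higher powers of $\mu$ and $d$ refer to the model so defined.

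## 3 Results

We first note that Eq. (11) exists for every power of the moments when $\nu$, the squared transverse mass of the pair, is bounded. By Eqs. (A.6) and (A.7), $S$, $S_A$ and the bracket multiplying $\rho S$ in (7) are all $O(|{\bf k}_1||{\bf k}_2|)$ when either ${\bf k}_i\to0$. For ${\bf k}_1\simeq-{\bf k}_2\to\infty$, the quantities $T$ and $U$ grow like $Q_1$, and each term of (7) and (8) grows at most like $Q_1^2$. Hence $F$ is bounded, and the integral converges for

$$
\gamma_i>0,\qquad \gamma_+\equiv\gamma_1+\gamma_2<1 .
$$

Equations (6)–(11) thus give the leading logarithms of such distributions to all orders in $\alpha_s$, $\mu$ and $d$.

For the total cross section we can go further. We use

$$
\eta^2=1+4\mu+2(\mu^2-d^2)+2\rho,\qquad 2({\rm Re}\,\xi\omega)^2={\rm Re}(\xi^2\omega^2)+\rho Q_1Q_2 .
$$

Equations (7) and (8) then give

$$
F=F_{\rm SM}+4\Big[\mu+\frac{\mu^2-d^2}2\Big]\Big[N_c(H+H')-\frac1{N_cTU}\Big]+F_\omega+\rho F_2 . \tag{12}
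$$

Here $F_2$ is a polynomial in the moments. The term $F_\omega$ is a sum of terms ${\rm Re}({\rm const}\cdot e^{2i(\phi_2-\phi_1)})$ divided by $sT$, $sU$ or $TU$. In the integration variables of (11),

$$
s=\frac{1+\boldsymbol\kappa^2}{x\bar x},\quad T=\bar x(s+Q_1)+xQ_2+2\boldsymbol\kappa\cdot{\bf k}_2,\quad U=x(s+Q_1)+\bar xQ_2-2\boldsymbol\kappa\cdot{\bf k}_2 . \tag{13}
$$

None of these depends on $\phi_1$, so $\langle F_\omega\rangle=0$. The same is true with any weight depending on $s$. For the total rate, and also for the distribution in the pair mass, we conclude that

$$
h=h_0+\Big[\mu+\frac{\mu^2-d^2}{2}\Big]h_1+\rho\,h_2(\mu,d). \tag{14}
$$

In particular, at every order of the leading-logarithmic series, the coefficients of $\mu^2$ and $d^2$ differ by exactly the coefficient of $\mu$.

The function $h_1$ needs no cut on $\nu$. The integrals $J=\langle H\rangle$ and $J_A=\langle1/TU\rangle$ are evaluated in Appendix B, and we obtain

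$$
h_1(\gamma_1,\gamma_2)=\frac{4\pi\alpha_s^2}{N_c^2-1}\Big[N_cJ-\frac{J_A}{2N_c}\Big], \tag{15}
$$

$$
\begin{aligned}
J&={\cal G}\,\frac{(1-\gamma_+)\Gamma(1-\gamma_+)^2}{\Gamma(4-2\gamma_+)}\Big[1+\frac{\Gamma(1-\gamma_+)^2}{\Gamma(1-\gamma_1)^2\,\Gamma(1-\gamma_2)^2}\Big],\\
J_A&={\cal G}\,\frac{\Gamma(1-\gamma_+)\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}{\Gamma(2-2\gamma_1)\Gamma(2-2\gamma_2)},\qquad {\cal G}=\prod_{i=1,2}\Gamma(1+\gamma_i)\Gamma(1-\gamma_i).
\end{aligned}\tag{16}
$$

Together with Eq. (10), this sums the leading logarithms of the interference between QCD and the chromomagnetic moment.

At $\gamma_i=0$ we have $J=1/3$ and $J_A=1$, so $h_1(0,0)=5\pi\alpha_s^2/12$ for $N_c=3$. This can be tested against [3], where the linear term is

$$
\frac{\pi\alpha_s^2}{6\hat s}\Big[8\ln\frac{1+\beta}{1-\beta}-9\beta\Big],\qquad \beta^2=1-4\hat z .
$$

Its integral over $d\hat z/\hat z$ is $\frac{\pi\alpha_s^2}{6}(4-\frac32)$, in agreement.

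Expanding (15) for $N_c=3$ gives, up to $O(\gamma^4)$,

$$
\begin{aligned}
h_1(\gamma,\gamma)&=\frac{\pi\alpha_s^2}{2}\Big[\frac{1-\zeta(2)\gamma^2-14\zeta(3)\gamma^3}{(1-\frac43\gamma)(1-4\gamma)}-\frac{1+\zeta(2)\gamma^2-2\zeta(3)\gamma^3}{6(1-2\gamma)^2}\Big],\\
h_1(\gamma,0)&=\frac{\pi\alpha_s^2}{2}\,\frac{1-2\zeta(3)\gamma^3}{1-2\gamma}\Big[\frac1{1-\frac23\gamma}-\frac16\Big].
\end{aligned}\tag{17}
$$

With $L=\ln(\hat s/m^2)$, the coefficient of $\mu$ in the parton cross sections therefore behaves as

$$
\hat\sigma^{(1)}_{ij}\simeq\frac{\pi\alpha_s^2}{m^2}\sum_{n\ge1}a_n^{ij}\,\frac{\bar\alpha^nL^{n-1}}{(n-1)!}, \tag{18}
$$

where each order is correct up to lower powers of $L$. The first coefficients are:

| | $n=1$ (NLO) | $n=2$ (NNLO) | $n=3$ (N$^3$LO) |
|---|---|---|---|
| $a_n^{GG}$ | $\frac73$ | $\frac{95}{9}-\frac{7\pi^2}{72}$ | $\frac{1208}{27}-\frac{\pi^2}{2}-\frac{83}{18}\zeta(3)$ |
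| $a_n^{qG}/r$ | $\frac76$ | $8-\frac{7\pi^2}{72}$ | $\frac{1066}{27}-\frac{\pi^2}{2}-\frac{44}{9}\zeta(3)$ |
| $a_n^{qq}/r^2$ | $0$ | $\frac{49}{9}-\frac{7\pi^2}{72}$ | $\frac{308}{9}-\frac{\pi^2}{2}-\frac{31}{6}\zeta(3)$ |

The LO term vanishes as $\hat s\to\infty$, whereas the NLO term in the $GG$ channel tends to $7\alpha_s^3/m^2$. The last two columns lie beyond the orders that have been calculated completely.

It is instructive to compare with the SM impact factor, Eq. (3.12) of [10]. In our notation it reads

$$
h_0=\frac{\pi\alpha_s^2}{N_c^2-1}\Big[N_c\,\frac{4-2\gamma_+}{5-2\gamma_+}\,J-\frac{7-5\gamma_++3\gamma_1\gamma_2}{(3-2\gamma_1)(3-2\gamma_2)}\,\frac{J_A}{2N_c}\Big]. \tag{19}
$$

The relative sensitivity $h_1/h_0$ at $\gamma_1=\gamma_2=\gamma$ is $900/181\simeq4.97$ for $\gamma=0$. For $\gamma\to\frac12$, the point which governs asymptotic energies, the triple pole of $J$ dominates and the ratio tends to exactly $6$. At large $N_c$ the ratio is $(5-4\gamma)/(1-\gamma)$ for all $\gamma$. The strong high-energy enhancement thus largely cancels between the interference and the SM rate.

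Finally we discuss $h_2$ at $\mu=d=0$, which completes the terms of second order in the moments. Its contribution to $\sigma^*$ does not fall with $\nu$. We therefore impose $\nu\le\Lambda^2$, as the use of an effective Lagrangian requires anyway. Pointlike couplings of this kind produce double logarithms, as is known from Higgs production [15]. We keep the leading terms for large $\ell=\ln(\Lambda^2/m^2)$ at fixed $\gamma_i\ell$.

For $\nu\gg1$, the coefficient of $\rho$ in $\sigma^*$ depends only on the ratios $Q_i/\nu$, up to power corrections and mass logarithms. In (11), restricting one $Q_i$ to be of order $\nu$ costs a factor $\gamma_i$. Such a region contributes at leading order only if it supplies a mass logarithm. The poles in $1/s$ supply none, since $S$ grows at most like $s^{-1/2}$ and $\delta$ vanishes like $s^{1/2}$ when the pair becomes collinear. Two types of region remain.

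For $Q_1,Q_2\ll\nu$ the on-shell limit (9) applies, and the coefficient of $\rho$ in $\sigma^*$ tends to $7\pi\alpha_s^2/12$.

For $Q_1\ll T\ll Q_2\sim\nu$ the top is collinear to the first gluon. There $\bar x\simeq Q_2/\nu$, $y\simeq0$, ${\bf q}^2\simeq xT$ and $S\simeq S_A\simeq2\bar x\,{\bf q}\cdot{\bf k}_1/T$. After averaging over $\phi_1$, the coefficient of $\rho$ in both (7) and (8) becomes $Q_1Q_2\,\bar x(1-2x\bar x)/T$. Integrating over $\boldsymbol\kappa$ and $x$, and adding the equal contribution of the pole in $U$, gives

$$
\frac{2\pi\alpha_s^2}{3N_c}\,\ln\frac{Q_2}{1+Q_1}.
$$

The region with the two gluons interchanged is analogous. With $t=\ln\nu$ and $N_c=3$, the sum of all regions is

$$
h_2\simeq\pi\alpha_s^2\int_0^\ell\!dt\,\Big\{\frac7{12}e^{\gamma_+t}+\frac29\Big[\frac{\gamma_2}{\gamma_1}e^{\gamma_2t}(e^{\gamma_1t}-1)+(1\leftrightarrow2)\Big]\Big\}. \tag{20}
$$

The second term has a simple interpretation. The first gluon contains top and antitop quarks with number $(\alpha_s/3\pi)\ln Q_2$. These scatter through the dipole vertex with $d\sigma/dQ_2=2\pi\alpha_s^2\rho/Q_2$. The product reproduces the term of order $\gamma_2$ in the square bracket.

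Inserting (20) in (10), we find for the coefficient of $\rho$, when $L\gg\ell\gg1$,

$$
\hat\sigma^{(2)}_{GG}\simeq\frac{\pi\alpha_s^2}{m^2}\sum_{n\ge1}\frac{37\cdot2^n-16}{36}\;\frac{\bar\alpha^n\,\ell^{\,n+1}L^{n-1}}{(n+1)!\,(n-1)!}. \tag{21}
$$

Unlike (15), this formula keeps only the highest power of $\ell$. The full dependence on $\Lambda$ is contained in the convergent integral (11).

## 4 Conclusions

We have extended the tree-level calculation of top production with two dipole moments [3] to all orders in $\alpha_s$, at leading-logarithmic accuracy in the parton energy. The main results are the following.

1. The off-shell gluon fusion cross section is given by Eqs. (6)–(8), exactly in $\mu$ and $d$. It determines the leading logarithms of boost-invariant distributions at bounded transverse mass of the pair.

2. In the total rate, all dipole terms not divisible by $\mu^2+d^2$ are described by one function, Eq. (15). It yields the high-energy limit of the interference term at NNLO and at all higher orders.

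3. The leading double logarithms of the term proportional to $\mu^2+d^2$ are given by Eq. (21).

We have not computed hadronic cross sections, and we claim no new experimental limit. At LHC energies the high-energy terms alone do not approximate the full corrections. They should be combined with the threshold terms of [1,7], as was done for the SM in [12]. They also provide an analytic test for a future complete NNLO calculation.

## Appendix A

Here we derive Eqs. (7) and (8). We write $X\simeq Y$ if $\bar uXv=\bar uYv$, and we define

$$
(X,Y)=\tfrac12\sum_{\rm spins}{\rm Re}\,(\bar uXv)(\bar uYv)^* .
$$

Let $\nu\Gamma_0$ be the SM part of $\Gamma_t+\Gamma_s$. The Dirac equation gives $\bar u\not n_1(\not q+1)=\bar u(\nu y+\Sigma_1)$ and $(\not q+1)\not n_2v=(\Sigma_2-\nu\bar x)v$. Hence

$$
\begin{aligned}
&(\Gamma_t+\Gamma_s)/\nu\simeq\Gamma_0+cM_1+(2c+c^2)M_2+\rho\,O,\\
&M_1=\frac{\bar x\Sigma_1-y\Sigma_2}{T}+\frac{\Sigma_s}{\nu},\qquad M_2=-\frac{\Sigma_1\Sigma_2}{\nu T},\qquad O=-\frac{\Sigma_1\not q\,\Sigma_2}{\nu T}.
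\end{aligned}\tag{A.1}
$$

Let $P_\pm=(1\pm\gamma_5)/2$ and $\Pi=i\partial-g_sG$. In the SM, each diagonal chiral block of the propagator $(\not\Pi-1)^{-1}$ equals $(\Pi^2-1-\frac{g_s}2\sigma G)^{-1}$. The tree amplitude of this second-order operator is $\nu M$, with

$$
M=S+M_1+M_2 .
$$

Its scalar part is $\tau-\frac12+p\cdot C/s=S$. The residue at the two top poles is fixed by either block through the Dirac equation, so $\Gamma_0\simeq P_+M\simeq P_-M$.

This has two consequences. First, $cM\simeq2\mu\Gamma_0$, and therefore

$$
(\Gamma_t+\Gamma_s)/\nu\simeq\eta\,\Gamma_0-Sc+Y,\qquad Y=(c+c^2)M_2+\rho\,O . \tag{A.2}
$$

Second, let $X$ be even in the Dirac matrices, and let $\tilde X$ be the reversed product. For each chiral part of $X$ we use the form of $\Gamma_0$ with the same chirality. The momenta then drop out of the spin trace, leaving

$$
(\Gamma_0,X)=-\tfrac12{\rm tr}\,M\tilde X,\qquad(\Gamma_0,\Gamma_0)=-\tfrac14{\rm tr}\,M\tilde M . \tag{A.3}
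$$

For the remaining algebra we represent the Dirac matrices by $2\times2$ matrices of quaternions. From now on, unslashed vectors denote the complex numbers $a=a^x-ia^y$, so that $\omega=k_1k_2^*$, and $a\cdot b={\rm Re}(ab^*)$. We put $\hat a=aj$, where $j^2=-1$ and $ja=a^*j$. With matrix units $E_{kl}$,

$$
\not n_1=\sqrt\nu E_{12},\quad \not n_2=\sqrt\nu E_{21},\quad \not a_\perp={\rm diag}(\hat a,-\hat a),\quad c={\rm diag}(\xi,\xi^*),
$$

and ${\rm tr}\,X=2{\rm Re}(X_{11}+X_{22})$. Solving the Dirac equations, the matrix of spin amplitudes becomes the quaternion

$$
[X]=\frac1{\sqrt{x\bar x}}\Big\{\bar x(1+\hat p)X_{11}-xX_{22}(1+\hat p')+\sqrt\nu\,x\bar x\,X_{21}-\frac{(1+\hat p)X_{12}(1+\hat p')}{\sqrt\nu}\Big\}, \tag{A.4}
$$

with $(X,Y)={\rm Re}\,[X][Y]^*$. The normalization follows from $(\not n_2,\not n_2)=\nu^2x\bar x$. In this representation

$$
\begin{aligned}
&M_{11}=S+\frac\omega s-\frac\omega T,&&M_{12}=\sqrt\nu\Big[\frac{\bar x\hat k_1}T-\frac{\hat k_1-Q_1\hat K/\nu}{s}\Big],\\
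&M_{22}=S-\frac{\omega^*}s,&&M_{21}=\sqrt\nu\Big[\frac{y\hat k_2}T-\frac{\hat k_2-Q_2\hat K/\nu}{s}\Big],\\
&Y=-\frac{Z+\rho\,\hat k_1\hat q\hat k_2}{T}E_{11},&&Z=\xi\lambda\omega .
\end{aligned}\tag{A.5}
$$

We abbreviate

$$
w={\rm Re}\,\omega,\quad u_i=q\cdot k_i,\quad R=2{\rm Re}(q^2k_1^*k_2^*),\quad \chi=Q_1u_2-Q_2u_1,\quad E=|q|^2+\bar yu_1-xu_2 .
$$

The mass-shell conditions read

$$
\nu y=T+Q_1+2u_1,\qquad \nu\bar x=T+Q_2-2u_2,\qquad T(1-\tau)=1+|q|^2. \tag{A.6}
$$

Substituting them in (5) gives

$$
\begin{aligned}
s(S-\tau)&=2w-T-2u_1+2u_2-\bar yQ_1-xQ_2,\\
sTS&=Q_1Q_2+2w-R-2\chi+T[(y-\tau)Q_1+(\bar x-\tau)Q_2],\\
\tau s+2E&=sS+s-2-\nu\delta^2-\delta T .
\end{aligned}\tag{A.7}
$$

The square of (A.2) involves six products. They are

$$
\begin{aligned}
(\Gamma_0,\Gamma_0)&=-{\rm Re}(M_{11}M_{22}^*-M_{12}M_{21})=-S^2+Q_1Q_2H,\\
(\Gamma_0,c)&=-2\mu S+{\rm Re}(\xi\omega)/T,\\
(c,c)&=\rho s-4\mu^2,\\
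(Y,Y)&=Q_1Q_2\,[\rho\eta\tau/T+\rho^2\tau(1-\tau)],\\
T(c,Y)&={\rm Re}(\xi Z)-\rho\,[(T-1){\rm Re}(\lambda\omega)+\chi-(1+\mu)Q_1Q_2-\mu R],\\
T(\Gamma_0,Y)&={\rm Re}[Z(S-\omega/s)]+\rho\,[RS/2+Q_1Q_2E/s].
\end{aligned}\tag{A.8}
$$

The first two lines, and the $Z$ term of the last, follow from (A.3). The next three follow from (A.4). In particular,

$$
T(c,Y)={\rm Re}[(1+\hat p)(Z+\rho\hat k_1\hat q\hat k_2)(1-\hat p')\xi]-\nu\bar xy\,{\rm Re}(\xi^*Z),
$$

which is expanded with $p=q+k_1$ and $p'=k_2-q$.

It remains to find $(\Gamma_0,O)$, for which we insert the Feynman graphs in (A.4). The $t$-channel graph gives $\tau R/2T$. Put $f(a)={\rm Re}(aqk_1^*k_2^*)$ and $\Delta=k_1-k_2$. The $s$-channel graph gives $1/(2sT)$ times

$$
(\nu\bar xy+1)f(\Delta)+f(\Delta^*pp')-(\nu-2Q_2)\bar xf(p)+(\nu-2Q_1)yf(p')=Rs(S-\tau)+2Q_1Q_2E .
$$

To obtain the right-hand side we used (A.6), the first line of (A.7), and

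$$
\begin{aligned}
&f(q)=R/2,\qquad f(k_1)=Q_1u_2,\qquad f(k_2)=Q_2u_1,\\
&a^*pp'=(a\cdot p)p'+(a\cdot p')p-(p\cdot p')a,\qquad 2Q_1u_2^2+2Q_2u_1^2=wR+2Q_1Q_2|q|^2 .
\end{aligned}
$$

We now square (A.2). The explicit $S^2$ terms add up to $(\rho s-1)S^2$. The terms linear in $S$ add up to

$$
\frac{\rho S}{T}\,\big[R-2w+2\chi-(1+\eta)Q_1Q_2+2T\,{\rm Re}(\lambda\omega)\big]. \tag{A.9}
$$

The second line of (A.7) turns this into the term $\rho S[\dots]$ of (7), minus $\rho sS^2$ and $\rho\eta Q_1Q_2S/T$. The first of these cancels against the explicit $S^2$ terms. The second cancels by the third line of (A.7). This proves (7). The result for $\Gamma_u-\Gamma_s$ follows by Bose symmetry. It equals $W'$, because (7) is invariant under $x\leftrightarrow\bar y$, $Q_1\leftrightarrow Q_2$.

For $W_A$ we add the two colour orderings:

$$
(\Gamma_t+\Gamma_u)/\nu\simeq\eta\,\Gamma_0^A-S_Ac+Y+Y',\qquad Y'=-\frac{Z^*-\rho\,\hat k_1\hat q'\hat k_2}{U}E_{22}.
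$$

The matrix $M^A$ belonging to $\Gamma_0^A$ has diagonal entries $S_A-\omega/T$ and $S_A-\omega^*/U$. Its off-diagonal entries are $\sqrt\nu(\bar x/T-x/U)\hat k_1$ and $\sqrt\nu(y/T-\bar y/U)\hat k_2$. As before,

$$
\begin{aligned}
(\Gamma_0^A,\Gamma_0^A)&=-S_A^2+Q_1Q_2/TU,\\
(\Gamma_0^A,c)&=-2\mu S_A+{\rm Re}(\xi\omega)\,(1/T+1/U),\\
T(\Gamma_0^A,Y)&={\rm Re}[Z(S_A-\omega/U)]+\rho\,[RS_A/2+Q_1Q_2\,q\cdot q'/U].
\end{aligned}\tag{A.10}
$$

In the last line, the $u$-channel graph contributes

$$
\frac{f(q'^*pp')-R/2}{TU}=\frac{Q_1Q_2\,q\cdot q'}{TU}-\frac{R(1-\tau')}{2T}
$$

to $(\Gamma_0^A,O)$. The products with $Y'$ follow by symmetry.

The only new product is $(Y,Y')$. Since $pp'+qq'=k_1k_2$, we have

$$
D\equiv TUS_A-2w=|pp'|^2-|qq'|^2=Q_1Q_2-2{\rm Re}(qq'k_1^*k_2^*).
$$

Equation (A.4) then gives

$$
\begin{aligned}
2TU\,(Y,Y')={}&-2{\rm Re}\big[(1+\hat p)(Z+\rho\hat k_1\hat q\hat k_2)(1-\hat p')(Z+\rho\hat k_1\hat q'\hat k_2)\big]\\
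={}&-(\rho D-2{\rm Re}Z)^2+2\rho\,Q_1Q_2\big[(\eta+\rho)(1-p\cdot p')-(Q_1+Q_2){\rm Re}(\xi\lambda)\big]\\
&+\rho^2Q_1Q_2\big[D+2q\cdot q'+2|qq'|^2\big].
\end{aligned}\tag{A.11}
$$

In the sum of all products, the terms linear in $S_A$ are (A.9) and its primed image, each with prefactor $S_A$. We reduce them by (A.7). Equation (8) follows on using

$$
\begin{aligned}
&\rho+\xi\lambda=\eta\xi,\qquad \eta+2\rho+2{\rm Re}(\xi\lambda)=\eta^2,\qquad p\cdot p'=w-q\cdot q',\\
&4q\cdot q'=|p-p'|^2-|\Delta|^2,\qquad TU\tau\tau'=(1+|p|^2)(1+|p'|^2).
\end{aligned}
$$

A test point which can be worked by hand is $k_1=1$, $k_2=1+2i$, $p=i$, $x=1/3$, $\xi=1+i$. There $\nu=15$, $s=T=7$ and $U=6$. Direct insertion of (4) in (A.4) gives $W=101413/11025$ and $W_A=2529/196$, and so do Eqs. (7) and (8).

## Appendix B

We derive Eq. (16). Integrals of this type also occur in the SM calculation [8–10]. All of them converge absolutely for $\gamma_i>0$, $\gamma_+<1$. From (13),

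$$
xT=(\boldsymbol\kappa+x{\bf k}_2)^2+1+x\bar xQ_1,\qquad \bar xU=(\boldsymbol\kappa-\bar x{\bf k}_2)^2+1+x\bar xQ_1 .
$$

With $\bar u=1-u$, we use

$$
\begin{aligned}
\int\frac{d^2\kappa}{\pi}\frac1{(\boldsymbol\kappa^2+a)[(\boldsymbol\kappa+{\bf k})^2+a]^b}&=\int_0^1\frac{du\;u^{b-1}}{(a+u\bar u{\bf k}^2)^b},\\
\gamma\int_0^\infty\frac{dQ\,Q^{\gamma-1}}{(a+Q)^b}&=\frac{\Gamma(1+\gamma)\Gamma(b-\gamma)}{\Gamma(b)}\,a^{\gamma-b}.
\end{aligned}\tag{B.1}
$$

For $J_A$ the $\boldsymbol\kappa$ integral gives $\int du\,(1+x\bar xQ_1+u\bar uQ_2)^{-1}$. Hence

$$
J_A=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(1-\gamma_+)\int_0^1dx\,(x\bar x)^{-\gamma_1}\int_0^1du\,(u\bar u)^{-\gamma_2},
$$

which is the value in (16).

For $J$ we write $\delta=(x-\frac12)+(\bar y-\frac12)$. Interchanging both the gluons and the quarks leaves $s$, $T$ and the phase space unchanged, and maps $x$ to $\bar y$. The second term therefore follows from the first by $\gamma_1\leftrightarrow\gamma_2$. Integrating over $Q_1$, $\boldsymbol\kappa$ and $Q_2$, in this order, we find

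$$
\begin{aligned}
\Big\langle\frac{x-\frac12}{sT}\Big\rangle&=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(1-\gamma_+)\int_0^1\!du\,u^{-\gamma_+}\bar u^{-\gamma_2}\int_0^1\!dx\,(x-\tfrac12)\,x^{1-\gamma_1-2\gamma_2}\bar x^{-\gamma_1}\\
&={\cal G}\,\frac{(1-2\gamma_2)\,\Gamma(1-\gamma_+)^2}{2\,\Gamma(4-2\gamma_+)}.
\end{aligned}\tag{B.2}
$$

Adding its image gives the first term of $J$.

For $\langle1/\nu s\rangle$ we use $\nu=s+{\bf K}^2$ and the convolution

$$
\int\frac{d^2k_1}{\pi}\,Q_1^{\gamma_1-1}|{\bf K}-{\bf k}_1|^{2\gamma_2-2}=\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(1-\gamma_+)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)\Gamma(\gamma_+)}\,|{\bf K}|^{2\gamma_+-2}.
$$

The ${\bf K}$ integral supplies $\Gamma(\gamma_+)\Gamma(1-\gamma_+)s^{\gamma_+-1}$. What remains is

$$
\int_0^1dx\int_{1/x\bar x}^\infty ds\,s^{\gamma_+-2}=\frac{(1-\gamma_+)\Gamma(1-\gamma_+)^2}{\Gamma(4-2\gamma_+)} . \tag{B.3}
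$$

The product of these factors is the second term of $J$. Finally, $\langle H'\rangle=\langle H\rangle$ by the symmetry $p\leftrightarrow p'$, which gives Eq. (15).
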